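\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\MI}{\Pi_1\text{-}\mathsf{MI}}
\newcommand{\PMI}{\boldsymbol{\Pi}^1_2\text{-}\mathsf{MI}}
\newcommand{\RAP}{\Pi_1\text{-}\mathsf{RAP}}
\newcommand{\LD}{\text{-}\mathrm{DET}_{\om^2}}
\newcommand{\rst}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Borel games of length $\om^2$, level by level}
\author{Claude}
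\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $G_{\delta\sigma}$ games of length $\om^2$ are determined if and only if $\AD$ holds in some admissible set that contains $\R$ and satisfies $\Pi_1$ monotone induction on sets of reals. For each countable $\alpha$ we prove a corresponding equivalence for $\bS^0_{1+\alpha+3}$ games, with a reflection principle in place of monotone induction. Together with Aguilera's theorems on open and $F_\sigma$ games, this gives the exact strength of every finite Borel level at length $\om^2$.
\end{abstract}

\maketitle

\section{Introduction}

We give exact equivalents for the determinacy of games of length $\om^2$ at individual levels of the Borel hierarchy, beginning with $\bS^0_3$. Each equivalent asserts that the Axiom of Determinacy holds in a model of a specific weak set theory containing all the reals. We work in $\mathsf{ZFC}$ and write $\Gamma\LD$ for the determinacy of games of length $\om^2$ with moves in $\om$ and payoff in $\Gamma$.

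The study of these games goes back to Blass \cite{Bl}. Aguilera showed that $\bS^0_1\LD$ is equivalent to the existence of an admissible model of $\AD$ containing $\R$ \cite{AgAdm}, and that $\bS^0_2\LD$ is equivalent to the existence of such a model reflecting $\Pi_1$ facts about the next admissible set \cite{AgF}. He also characterized the determinacy of all Borel games of length $\om^2$, by means of levels of $L(\R)$ with countably iterated power sets \cite{AgB}. These results leave open the strength of each single level above $\bS^0_2$.

For games of length $\om$ much more is known. Welch \cite{We1,We2} located the winning strategies for $\Sigma^0_3$ games in $L$, and Hachtman \cite{HaMI} showed that $\Sigma^0_3$ determinacy is equivalent to the existence of a $\beta$-model of $\boldsymbol{\Pi}^1_2$ monotone induction, $\PMI$. Sharpening work of Friedman \cite{Fr} and Martin \cite{Ma}, Hachtman \cite{HaCal} also found the exact strength of $\Sigma^0_{1+\alpha+3}$ determinacy. These proofs do not carry over to $L(\R)$ by replacing $\om$ with $\R$. They choose strategies using the wellorder of $L$. They also rely on illfounded models, whereas a model containing all reals recognizes every illfounded relation on $\R$.

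We therefore make $\R$ countable by forcing. A game with real moves becomes a game on $\om$ in the extension, and a name for a winning strategy yields a winning quasistrategy in the ground model. What remains is to show that the relevant axioms pass through the collapse in both directions, and that the resulting levels of $L(\R)$ are no larger than necessary.

\begin{Definition}
For a set $U$, $\MI(U)$ is the following scheme. Let $\varphi(x,X)$ be a $\Pi_1$ formula with parameters which is monotone, in the sense that $\varphi(x,X)$ implies $\varphi(x,Y)$ whenever $x\in U$ and $X\subseteq Y\subseteq U$. Then there is a sequence $\la X_\eta\ra_{\eta\le o}$ such that, writing $X_{<\eta}=\bigcup_{\zeta<\eta}X_\zeta$,
\[
X_\eta=\{x\in U\mid\varphi(x,X_{<\eta})\}\ \text{ for all }\eta\le o,\qquad X_o=X_{<o}.
\]
\end{Definition}

Let $\gamma_\R$ be the least $\gamma$ such that $L_\gamma(\R)\models\KP+\MI(\R)$.

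\begin{Theorem}\label{main3}
The following are equivalent.
\begin{enumerate}
\item $\bS^0_3\LD$.
\item Some admissible set $M$ with $\R\in M$ satisfies $\AD+\MI(\R)$.
\item $L_{\gamma_\R}(\R)\models\AD$.
\end{enumerate}
\end{Theorem}

The higher levels use the \emph{$\Pi_1$-Reflection to Admissibles Principle} of \cite{HaCal}.

\begin{Definition}
Let $U$ be transitive and $Q\subseteq\Pow(U)$. We say $\varphi(Q)$ \emph{reflects} if there is an admissible set $M$ such that $U\in M$, $Q\cap M\in M$, and $M\models\varphi(Q\cap M)$. The scheme $\RAP(U)$ says that $\Pow(U)$ exists and that every true $\Pi_1$ statement $\varphi(Q)$ with $Q\subseteq\Pow(U)$ reflects. $\RAP_\alpha$ says that $V_{\om+\alpha}$ exists and $\RAP(V_{\om+\alpha})$ holds.
\end{Definition}

Call an ordinal \emph{closed} if it is greater than $\om$ and closed under ordinal multiplication. Let $\theta_{\R,\alpha}$ be the least closed $\theta$ such that $L_\theta(\R)\models\RAP_{1+\alpha}$.

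\begin{Theorem}\label{main4}
For each $\alpha<\om_1$, the following are equivalent.
\begin{enumerate}
\item $\bS^0_{1+\alpha+3}\LD$.
\item $L_\theta(\R)\models\AD+\RAP_{1+\alpha}$ for some closed $\theta$.
\item $L_{\theta_{\R,\alpha}}(\R)\models\AD$.
\end{enumerate}
\end{Theorem}

The proofs also compute, with no determinacy hypothesis, the effect of the real game quantifier $\Game^\R$ on these classes. Write $\bS_1(\theta)$ for the class of sets of reals that are $\Sigma_1$ over $L_\theta(\R)$ in parameters from $\R\cup\{\R\}$.

\begin{Theorem}\label{mainG}
$\Game^\R\bS^0_3=\bS_1(\gamma_\R)$, and $\Game^\R\bS^0_{1+\alpha+3}=\bS_1(\theta_{\R,\alpha})$ for all $\alpha<\om_1$.
\end{Theorem}

The ranks above $2$ that these theorems omit are $\lambda$, $\lambda+1$ and $\lambda+2$ for limit $\lambda$. There too we obtain an equivalence with $\AD$ in a level of $L(\R)$ (Corollary~\ref{all}), but we do not describe that level by an axiom.

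Sections~\ref{sec:up} and~\ref{sec:down} prove the two halves of a general transfer theorem. Section~\ref{sec:mi} applies it to monotone induction, and Section~\ref{sec:rap} carries reflection through the collapse. Section~\ref{sec:game} supplies the definability result needed for the higher levels and finishes the proofs.

\section{Long determinacy from models of $\AD$}\label{sec:up}

Throughout, $\R$ is the set $\om^\om$ of the ground model, $L_0(\R)=V_{\om+1}$, and $\R^\om$ has its usual Polish topology. For $A\subseteq\om^\om$, $G(A)$ is the usual game on $\om$ in which Player I tries to produce a member of $A$. A set $A\subseteq\R^\om$ gives two games, each won by I when $\la x_n\ra_{n\in\om}\in A$. In $G_\R(A)$ the players take turns choosing the reals $x_n$. In $G_{\om^2}(A)$ they produce $x_n$ together in the $n$th block of $\om$ moves, alternating digits. For Borel $A$, $G_\R(A)$ is determined \cite{Ma}. For $B\subseteq\R\times\R^\om$, $\Game^\R B$ is the set of $x$ such that I wins $G_\R(B_x)$. The quantifier $\Game$ is defined in the same way from games on $\om$.

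Let $\PP=\R^{<\om}$, ordered by extension. We identify a $V$-generic filter with the surjection $g:\om\to\R$ that it adds. For any sequence $h$ of reals, let $z_h\subseteq\om$ code $\{(n,m,k)\mid h(n)(m)=k\}$. Every ground model real is recursive in $z_g$. Borel sets are interpreted in $V[g]$ by their codes.

Call $N$ \emph{suitable} if it is an admissible set with $\R\in N$, or is $L_\theta(\R)$ for a closed $\theta$. Suitable sets are provident in the sense of Mathias \cite{Mat}, so the usual facts about set forcing hold for them.
\begin{enumerate}[(F1)]
\item The forcing relation for each $\Delta_0$ formula is uniformly $\Delta_1$ over $N$, and its restriction to any set of names in $N$ belongs to $N$. Hence for $\Pi_1$ formulas $\varphi$, ``$p$ forces $N[\dot g]\models\varphi(\tau)$'' is uniformly $\Pi_1$ over $N$.
\item $N[g]$ is admissible if $N$ is, and $L_\theta(\R)[g]=L_\theta[z_g]$ for closed $\theta$. The map $\eta\mapsto L_\eta(\R)$ is $\Sigma_1$ over $L_\theta[z_g]$ in the parameter $\R$, and so in the parameter $z_g$.
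\item If $X\subseteq a\in N$ and $X\in V\cap N[g]$, then $X\in N$.
\end{enumerate}
For (F3), take a name $\tau\in N$ and a condition $p$ forcing $\tau=\check X$. Then $X=\{u\in a\mid p\Vdash\check u\in\tau\}$, and (F1) applies.

\begin{Theorem}\label{upper}
Let $N$ be suitable, let $1\le\xi<\om_1$, and suppose that in some generic extension $V[g]$,
\begin{enumerate}[(a)]
\item whenever I wins a $\Sigma^0_\xi(z_g)$ game on $\om$, he has a winning strategy in $N[g]$;
\item every wellfounded tree on $\om$ in $N[g]$ has a ranking function in $N[g]$.
\end{enumerate}
If $N\models\AD$, then $\bS^0_\xi\LD$ holds.
\end{Theorem}

We begin with a version for $\PP$ of Kechris's game formula \cite{KeF}, which interchanges category and game quantifiers. Collapsing the set of moves of a real game is also a tool in \cite{AgMu}.

For $p\in\PP$ and Borel $B\subseteq\R^\om\times\om^\om$, let $G_p(B)$ be the following game. The players take turns choosing pairs $(p_i,n_i)$, with $p\subsetneq p_0\subsetneq p_1\subsetneq\cdots$ in $\PP$ and $n_i<|p_i|$. Player I wins if $(\bigcup_ip_i,\la n_i\ra_i)\in B$. We code moves by reals: a real specifies a nonempty sequence to be appended and an integer, the latter reduced to $|p_i|-1$ if it is too large. The outcome is continuous in $p$ and the codes. So if $B$ is $\bS^0_\xi$, then $G_p(B)$ is a real game whose payoff is $\bS^0_\xi$ jointly in $p$ and the play.

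\begin{Lemma}\label{formula}
Let $J$ be one of the two players.
\begin{enumerate}
\item If $p$ forces that $J$ wins $G(B_{\dot g})$, then $J$ wins $G_p(B)$.
\item Suppose $N$ is suitable, (b) holds, and $J$ has a winning strategy for $G(B_g)$ in $N[g]$. Then for some $p$, $J$ has a winning quasistrategy for $G_p(B)$ in $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The set of outcomes lost by $J$ is analytic. So there is a tree $T$ on $\R\times\om\times\om$, definable over $V_{\om+1}$ from a real, such that
\[
J\text{ loses }(h,u)\iff(\exists w\in\om^\om)(\forall n)\ (h\rst n,u\rst n,w\rst n)\in T.
\]
We take $T$ from the Borel code, so that this also holds in $V[g]$ with $h=g$. For a strategy $s$ for $J$ in $V[g]$, let $T(s)$ be the tree of pairs $(u,w)$ of finite sequences such that $u$ is consistent with $s$ and $(g\rst|u|,u,w)\in T$. Then $s$ wins $G(B_g)$ if and only if $T(s)$ is wellfounded.

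In either case we can now fix $p$, names $\dot s,\dot\rho$, and an ordinal $\eta$, such that $p$ forces that $\dot s$ is a strategy for $J$ and that $\dot\rho:\om^{<\om}\times\om^{<\om}\to\eta$ strictly decreases along $T(\dot s)$. In case (2) we take $\dot s,\dot\rho,\eta\in N$. Enumerate $\om^{<\om}\times\om^{<\om}$ in type $\om$. Allow $J$ to make a legal move $(p_i,n_i)$ when $p_i$ forces $\dot s(n_0,\dots,n_{i-1})=n_i$ and decides $\dot\rho$ on the first $i$ pairs. Such a move always exists, so this defines a quasistrategy. In case (2) it belongs to $N$ by (F1).

Suppose $J$ loses an outcome $(h,u)$ of this quasistrategy, with witness $w$. For each $n$, all sufficiently long $p_i$ force $(u\rst n,w\rst n)\in T(\dot s)$ and decide $\dot\rho$ at this node, say with value $\eta_n$. Then $\eta_0>\eta_1>\cdots$, which is impossible.
\end{proof}

A \emph{plan} for $A\subseteq\R^\om$ is a winning quasistrategy for I in the variant of $G_\R(A)$ in which he accompanies each move with an auxiliary real that the payoff ignores. By choice, a plan yields a winning strategy in $G_\R(A)$. We code positions by reals, so that a plan is a set of reals.

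\begin{Lemma}\label{plan}
Assume (a) and (b). If $A$ is $\bS^0_\xi$ and I wins $G_\R(A)$, then $N$ contains a plan for $A$.
\end{Lemma}

\begin{proof}
That a given strategy wins $G_\R(A)$ is expressed by the wellfoundedness of a tree on $\R\times\om$. So in $V[g]$ the strategy still defeats all sequences of moves from $\R$. Put $B=\{(h,u)\mid h\circ u\in A\}$. Then $B_g$ is $\Sigma^0_\xi(z_g)$, and I wins $G(B_g)$ by translating moves through $g$. By (a) and Lemma~\ref{formula}, he has a winning quasistrategy $W\in N$ for some $G_p(B)$.

The plan simulates $W$. Player I chooses a move $(p_{2k},n_{2k})$ allowed by $W$, plays $x_{2k}=p_{2k}(n_{2k})$, and records the chosen move in his auxiliary real. He treats a reply $x_{2k+1}$ as the move $(p_{2k}{}^\frown\la x_{2k+1}\ra,|p_{2k}|)$. The simulated outcome $(h,u)$ lies in $B$, and $h\circ u=\la x_n\ra_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
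We use Blass's device \cite{Bl} of having one player announce a strategy for each block. Let $A\subseteq\R^\om$ be $\bS^0_\xi$. In the auxiliary real game, I begins with a dummy move. Then in round $n$, II plays a strategy $\tau_n$ for a single block, and I replies with a sequence $y_n$ of his own digits. Let $y_n*\tau_n$ be the resulting real. Player I wins if $\la y_n*\tau_n\ra_n\in A$. This payoff is $\bS^0_\xi$, so the game is determined.

If II wins it, she wins $G_{\om^2}(A)$ by following $\tau_n$ in block $n$. Suppose I wins it, and let $W\in N$ be a plan. For a position $t\in W$ at which II is to move, set
\[
X_t=\{y*\tau\mid(\exists r)\ t^\frown\la\tau,(y,r)\ra\in W\}.
\]
Then $X_t\in N$. No $\tau$ wins $G(X_t)$ for II, because $W$ has an answer to $\tau$. Since $N$ satisfies $\AD$ and contains all reals, I wins $G(X_t)$.

Now I plays $G_{\om^2}(A)$ as follows. He chooses $t_0\in W$ of length $1$. Given $t_n$, he plays block $n$ so that $x_n\in X_{t_n}$, and then chooses an extension $t_{n+1}=t_n{}^\frown\la\tau,(y,r)\ra\in W$ with $x_n=y*\tau$. The $t_n$ form a branch through $W$, so $\la x_n\ra_n\in A$.
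\end{proof}

\section{Models of $\AD$ from long determinacy}\label{sec:down}

Formulas interpreted in $L_\theta[z]$ may always mention $z$.

\begin{Definition}
Let $1\le\xi<\om_1^z$. A closed ordinal $\theta$ \emph{captures} $\Sigma^0_\xi(z)$ if
\begin{enumerate}[(a)]
\item whenever I wins a $\Sigma^0_\xi(z)$ game on $\om$, he has a winning strategy in $L_\theta[z]$;
\item every wellfounded tree on $\om$ in $L_\theta[z]$ has a ranking function in $L_\theta[z]$;
\item the set of $\Sigma_1$ sentences true in $L_\theta[z]$ is $\Game\Sigma^0_\xi(z)$.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{transfer}
Let $1\le\xi<\om_1$, and suppose $\theta$ captures $\Sigma^0_\xi(z_g)$ in some generic extension $V[g]$. Then $\Game^\R\bS^0_\xi=\bS_1(\theta)$, and the following are equivalent.
\begin{enumerate}
\item $\bS^0_\xi\LD$.
\item $G(X)$ is determined for every $X\in\Game^\R\bS^0_\xi$.
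\item $L_\theta(\R)\models\AD$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $B$ be $\bS^0_\xi$. By Lemma~\ref{plan}, $x\in\Game^\R B$ if and only if $L_\theta(\R)$ contains a plan for $B_x$. Being a plan for $B_x$ is expressed by quantifying over reals, using $x$ and a code for $B$. So $\Game^\R B\in\bS_1(\theta)$.

Conversely, let $X\in\bS_1(\theta)$. By (F2), $\{n\mid g(n)\in X\}$ is many-one reducible to the $\Sigma_1$ theory of $L_\theta[z_g]$, so by (c) it is $\Game\Sigma^0_\xi(z_g)$. Fix in $V$ a real $a$ with $\xi<\om_1^a$. Fix also a standard universal $\Sigma^0_\xi(a)$ set $C$, whose sections $C_{e,z}$ enumerate the $\Sigma^0_\xi(z)$ subsets of $\om\times\om^\om$ for each $z\ge_Ta$. There are $e\in\om$ and $p\in\PP$ such that
\[
p\Vdash(\forall n)\big(\dot g(n)\in\check X\iff\text{I wins }G(C_{e,z_{\dot g},n})\big).
\]
Let $B=\{(h,u)\mid u\in C_{e,z_h,|p|}\}$, a $\bS^0_\xi$ set. If $x\in X$, then $p^\frown\la x\ra$ forces that I wins $G(B_{\dot g})$. If $x\notin X$, then by Borel determinacy it forces that II does. By Lemma~\ref{formula}, $x\in X$ if and only if I wins $G_{p^\frown\la x\ra}(B)$. Thus $X\in\Game^\R\bS^0_\xi$.

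For (1)$\Rightarrow$(2), let $X=\Game^\R B$. Consider the long game whose first block produces a real $x$ and whose later blocks simulate $G_\R(B_x)$, one move per block. Its payoff is $\bS^0_\xi$, and a winning strategy for either player restricts to one in $G(X)$.

For (2)$\Rightarrow$(3), recall that every set of reals in $L_\theta(\R)$ has the form
\[
\{x\mid L_\eta(\R)\models\varphi(x,r,\vec\zeta\,)\},\qquad r\in\R,\quad\vec\zeta<\eta<\theta.
\]
If such a set is undetermined, keep $\varphi$ and $r$ fixed and take the lexicographically least $(\eta,\vec\zeta\,)$ giving an undetermined set. All sufficiently high limit levels identify this tuple correctly, so the set is in $\bS_1(\theta)$. This contradicts (2).

Finally, (3)$\Rightarrow$(1) is Theorem~\ref{upper}.
\end{proof}

Capturing ordinals exist for general reasons. Let $2\le\xi<\om_1^z$ and $\Gamma=\Game\Sigma^0_\xi(z)$, and let $\Delta$ be the set of reals in both $\Gamma$ and its dual. We use three classical facts; see \cite{KeS} and \cite[4D, 6D, 6E]{Mo}. First, $\Gamma$ is a Spector pointclass containing $\Sigma^1_1(z)\cup\Pi^1_1(z)$. Second, it is closed under the quantifier $\exists x\in\Delta$. Third, if I wins a $\Sigma^0_\xi(z)$ game, he has a winning strategy in $\Delta$. Let $\delta^z_\xi$ be the supremum of the types of the wellorders in $\Delta$.

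\begin{Lemma}\label{spector}
The ordinal $\delta=\delta^z_\xi$ captures $\Sigma^0_\xi(z)$. Moreover, some $\Sigma^0_\xi(z)$ game has no winning strategy for either player in $L_\delta[z]$.
\end{Lemma}

\begin{proof}
By the first fact, $\Delta$ is closed under hyperjump. So $\delta$ is a limit of $z$-admissible ordinals, and all reals of $L_\delta[z]$ are in $\Delta$. In particular $\delta$ is closed and (b) holds. A $\Sigma_1$ sentence is true in $L_\delta[z]$ if and only if it is true in $L_{|w|}[z]$ for some wellorder $w\in\Delta$. This gives (c).

For (a), let $s\in\Delta$ be winning for I. That $s$ wins is expressed by the wellfoundedness of a tree uniformly recursive in $s\oplus z$, and this tree has a ranking into some $\eta<\delta$. The Shoenfield tree searching for a strategy together with a ranking into $\eta$ is therefore illfounded. It belongs to $L_\delta[z]$, and it has a branch there because $\delta$ is a limit of $z$-admissibles.

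If every $\Sigma^0_\xi(z)$ game had a winning strategy in $L_\delta[z]$, then II would win the $e$th game exactly when some $s\in\Delta$ wins it for her. The complement of a universal $\Gamma$ set would then be in $\Gamma$, which is impossible.
\end{proof}

\begin{Corollary}\label{all}
For every countable $\xi\ge2$ there is an ordinal $\delta$ such that $\Game^\R\bS^0_\xi=\bS_1(\delta)$, and $\bS^0_\xi\LD$ holds if and only if $L_\delta(\R)\models\AD$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{transfer} to $\delta=\delta^{z_g}_\xi$.
\end{proof}

\section{Monotone induction through the collapse}\label{sec:mi}

The scheme $\PMI$ of second order arithmetic asserts that the stage prewellorder of every monotone $\boldsymbol{\Pi}^1_2$ operator on $\Pow(\om)$ exists. Let $\gamma^z$ be the least $\gamma$ such that the reals of $L_\gamma[z]$ form a $\beta$-model of $\PMI$. We need the following results, relativized to $z$. Part (1) is \cite[Theorem 2.1]{HaMI}. Part (2) is \cite[Theorem 4.6]{HaMI}; it was proved by Welch \cite{We2} in terms of an admissible ordinal which Hachtman identified with $\gamma^z$.

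\begin{Theorem}[Hachtman, Welch]\label{HW}
Let $z\subseteq\om$.
\begin{enumerate}
\item If I wins a $\Sigma^0_3(z)$ game, he has a winning strategy in every $\beta$-model of $\PMI$ containing $z$.
\item $L_{\gamma^z}[z]$ is admissible, and its $\Sigma_1$ theory is $\Game\Sigma^0_3(z)$.
\end{enumerate}
\end{Theorem}

Thus $\gamma^z$ captures $\Sigma^0_3(z)$. We compute its value at a generic real.

\begin{Theorem}\label{gamma}
For every generic $g$, $\gamma^{z_g}=\gamma_\R$.
\end{Theorem}

The two inequalities are given by the next two lemmas.

\begin{Lemma}\label{miup}
If $M$ is admissible, $\R\in M$, and $M\models\MI(\R)$, then the reals of $M[g]$ form a $\beta$-model of $\PMI$.
\end{Lemma}

\begin{proof}
We first show that $M[g]\models\MI(\om)$. Let $\varphi(n,Z,\tau^g)$ be $\Pi_1$ and monotone in $M[g]$, and let $p_0\subseteq g$ force this. Regard each $X\subseteq\PP\times\om$ as a name $\dot X$, with value $X^g=\{n\mid(\exists p\subseteq g)\,(p,n)\in X\}$. For $X\in M$ put
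\[
F(X)=\{(p,n)\mid p\supseteq p_0\text{ and }p\text{ forces }M[\dot g]\models\varphi(n,\dot X,\tau)\}.
\]
Membership in $F(X)$ is $\Pi_1$ over $M$ by (F1). If $X\subseteq Y$, then $\dot X\subseteq\dot Y$ is forced, so $F$ is monotone. Since $\PP\times\om$ is coded by reals, $M$ contains the sequence $\la X_\eta\ra_{\eta\le o}$ of stages of $F$. Evaluation by $g$ commutes with unions, and
\[
F(X)^g=\{n\mid M[g]\models\varphi(n,X^g,\tau^g)\}.
\]
So $\la X_\eta^g\ra_{\eta\le o}\in M[g]$ is the required sequence for $\varphi$.

Applied to constant operators, $\MI(\om)$ gives $\Sigma_1$-separation for subsets of $\om$. The wellfounded part of a tree on $\om$ in the admissible set $M[g]$ is $\Sigma_1$ over $M[g]$, and so belongs to $M[g]$. Hence every such tree has a ranking function or a branch in $M[g]$. The reals of $M[g]$ therefore form a $\beta$-model, and $\Pi^1_2$ formulas are equivalent over $M[g]$ to $\Pi_1$ formulas. Now $\PMI$ follows from $\MI(\om)$.
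\end{proof}

\begin{Lemma}
If $\gamma=\gamma^{z_g}$, then $L_\gamma(\R)\models\KP+\MI(\R)$.
\end{Lemma}

\begin{proof}
Let $N=L_\gamma(\R)$. It is admissible, being the $L(\R)$ of the admissible set $N[g]=L_\gamma[z_g]$. By the minimality of $\gamma$, every set is countable in $N[g]$. So $\Pi_1$ formulas about reals are equivalent there to $\Pi^1_2$ formulas with real parameters \cite[VII.3]{Si}. By admissibility a stage prewellorder determines a sequence of stages, and so $N[g]\models\MI(\om)$.

Let $\varphi(x,X)$ be $\Pi_1$ and monotone in $N$. For arbitrary $X\subseteq\R$ define
\[
\Psi(X)=\{x\in\R\mid(\forall Y\in N)\,(X\subseteq Y\subseteq\R\to N\models\varphi(x,Y))\}.
\]
This operator is monotone on all subsets of $\R$, and for $X\in N$ it agrees with the operator given by $\varphi$. By (F2) it is $\Pi_1$ over $N[g]$. Since $\R$ is countable in $N[g]$, the sequence $\la X_\eta\ra_{\eta\le o}$ of stages of $\Psi$ belongs to $N[g]$. The definition of $\Psi$ is absolute between $V$ and $V[g]$, so this sequence also belongs to $V$. By (F3), applied to $\{(\eta,x)\mid x\in X_\eta\}$, it belongs to $N$. In particular each $X_{<\eta}$ is in $N$, so it is the required sequence for $\varphi$.
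\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Theorems~\ref{HW} and~\ref{gamma}, $\gamma_\R$ captures $\Sigma^0_3(z_g)$. Theorem~\ref{transfer} gives (1)$\Rightarrow$(3), together with the first equality of Theorem~\ref{mainG}. The implication (3)$\Rightarrow$(2) is immediate. If $M$ is as in (2), then Lemma~\ref{miup} and Theorem~\ref{HW}(1) verify hypothesis (a) of Theorem~\ref{upper} for $M$, and (b) holds because $M[g]$ is admissible. So (1) follows.
\end{proof}

\section{Reflection through the collapse}\label{sec:rap}

For $\alpha<\om_1^z$, let $\theta^z_\alpha$ be the least limit ordinal $\theta$ such that $L_\theta[z]\models\RAP_\alpha$. It exists by Lemma~\ref{hull} below, and is countable by condensation.

\begin{Theorem}\label{theta}
For every $\alpha<\om_1^V$ and every generic $g$, $\theta^{z_g}_\alpha=\theta_{\R,\alpha}$.
\end{Theorem}

Write $V^K_\beta=V_\beta\cap K$. A \emph{base set} is a set $U=V_\beta^K$, where $\beta\ge\om$ and $K$ is transitive, rudimentarily closed, and contains $\om$. Both $U$ and $\Pow(U)$ are closed under Quine's flat pairing function and its projections. So finitely many relations on $\Pow(U)$ can be coded by one set $Q\subseteq\Pow(U)$, in such a way that $Q\cap M$ codes their restrictions to any admissible $M\ni U$. We may thus use such relations as parameters in $\RAP(U)$. We may also use parameters $e\subseteq U$ that stay fixed, by reflecting $\{e\}$ together with the statement that it is nonempty.

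We use freely the following consequence of condensation, which is provable in $\KP$:
\begin{quote}
$(*)$\quad If $\theta$ is closed and $\kappa$ is $\om_\varepsilon$ in $K=L_\theta[z]$, then $V^K_{\om+\varepsilon}$ is a subset of $L_\kappa[z]$, and is an element of $K$ of size $\kappa$ in $K$.
\end{quote}

\begin{Lemma}\label{hull}
Suppose $\mu<\beta$ are $z$-admissible, $U$ is a base set, and $P=\Pow(U)\cap L_\beta[z]$ satisfies $U\in P\in L_\mu[z]$. Then $L_\mu[z]\models\RAP(U)$.
\end{Lemma}

\begin{proof}
Suppose $Q\subseteq P$ and $L_\mu[z]\models\varphi(Q)$. In $L_\beta[z]$, take the elementary hull of $U\cup\{U,Q\}$ in $L_\mu[z]$ and collapse it to an admissible level $M$. The collapse fixes subsets of $U$ and sends $Q$ to $Q\cap M$. In $L_\beta[z]$ the level $M$ has size $|U|$, while $L_\mu[z]\supseteq P$ is larger. So $M\in L_\mu[z]$.
\end{proof}

Suppose $K$ is a limit level of $L[z]$ containing $U$ and $P=\Pow(U)^K$. Call $K$ \emph{small over $U$} if every nonempty set is an image of $P$ in $K$. Otherwise $|P|^+$ exists in $K$ and is an admissible limit of admissibles. Lemma~\ref{hull} then gives an earlier level that contains $P$ and satisfies $\RAP(U)$. In particular, $L_{\theta^z_\alpha}[z]$ is small over its $V_{\om+\alpha}$.

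\begin{Lemma}\label{robust}
Suppose $K=L_\theta[z]$ is small over the base set $U$ and satisfies $\RAP(U)$. Then:
\begin{enumerate}
\item $\theta$ is closed;
\item reflection holds in $K$ for $\Sigma_2$ formulas as well;
\item $K\models\RAP(U')$ for every transitive $U'$ of the same size as $U$ in $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An admissible set contains the ranking function and the Mostowski collapsing map of each of its members that is a truly wellfounded relation \cite{Ba}.

(1) If $E\in K$ is a wellfounded relation on $P$, then ``$E$ has no ranking function'' is a $\Pi_1$ statement that cannot reflect. So $E$ is ranked in $K$. For $\eta<\theta$, apply this to a pullback to $P$ of the lexicographic order on $\eta\times\eta$. We get $\eta\cdot\eta<\theta$.

(2) Suppose $K\models\varphi(Q,y)$ with $\varphi$ a $\Pi_1$ formula. Take in $K$ a surjection $s$ from $P$ onto a transitive set containing $y$, say $y=s(e)$. Let $aEb$ mean $s(a)\in s(b)$. In $K$, every collapsing map $f$ for $E$ satisfies $\varphi(Q,f(e))$. Reflect this $\Pi_1$ statement to $M$. As $E\cap M$ is wellfounded, $M$ has a collapsing map for it, and so $M\models(\exists y)\varphi(Q\cap M,y)$.

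(3) Let $f:U\to U'$ be a bijection in $K$, and let $e\subseteq U$ code the pullback of $\in$. Clearly $\Pow(U')$ exists in $K$. Given a true $\Pi_1$ statement $\varphi(Q')$, put $Q=\{X\subseteq U\mid f[X]\in Q'\}$. Reflect the $\Sigma_2$ statement that there are $f$ and $Q'$ such that $f$ is the collapsing map of $(U,e)$, $Q'=\{f[X]\mid X\in Q\}$, and $\varphi(Q')$. In the resulting $M$, the witnesses must be $f$ itself and $Q'\cap M$.
\end{proof}

\begin{Lemma}\label{sizes}
Let $\theta$ be closed, $N=L_\theta(\R)$, $K=N[g]$, and $\varepsilon<\om_1^V$. The following are equivalent: $\om_\varepsilon$ exists in $K$; $V^K_{\om+\varepsilon}\in K$; $V^N_{\om+1+\varepsilon}\in N$. If they hold, then both sets have size $\om_\varepsilon^K$ in $K$, and $V^N_{\om+1+\varepsilon}\subseteq L_{\om_\varepsilon^K}(\R)$.
\end{Lemma}

\begin{proof}
We use induction on $\varepsilon$. Each of the three conditions implies itself at smaller indices, and the case $\varepsilon=0$ is clear.

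For the step to $\varepsilon+1$, let $U=V^N_{\om+1+\varepsilon}$. By $(*)$ and Cantor's theorem, the first two conditions are each equivalent to $\Pow(U)^K\in K$. By (F1), every subset of $U$ in $K$ is $X^g$ for some $X\subseteq\PP\times U$ in $N$, and such names are coded by subsets of $U$. So if $\Pow(U)^N\in N$, then $\Pow(U)^K$ belongs to $K$. It is both a superset and an image of $\Pow(U)^N$, so the two have the same size. Conversely, suppose $\kappa=\om_{\varepsilon+1}^K$ exists. Then $U\in L_\kappa(\R)$, and $\Pow(U)^K\subseteq L_\kappa[z_g]$ by condensation. By (F3) for $L_\kappa(\R)$, we have $\Pow(U)^N\subseteq L_\kappa(\R)$, and so $\Pow(U)^N\in N$.

At a limit $\varepsilon$, let $\kappa=\sup_{\iota<\varepsilon}\om_\iota^K$. If $\kappa<\theta$, all the assertions follow by taking unions. If $\kappa=\theta$, then neither union belongs to $K$, since it would be larger than every cardinal of $K$.
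\end{proof}

\begin{proof}[Proof of Theorem~\ref{theta}]
For closed $\theta$ write $N=L_\theta(\R)$, $K=N[g]$, $U=V^N_{\om+1+\alpha}$ and $U'=V^K_{\om+\alpha}$.

First let $\theta=\theta_\alpha^{z_g}$, which is closed by Lemma~\ref{robust}. By Lemma~\ref{sizes}, $U$ and $\Pow(U)^N$ belong to $N$, and $|U|=|U'|$ in $K$. So $K$ is small over $U$ and satisfies $\RAP(U)$. Suppose $N\models\varphi(Q)$, where $\varphi$ is $\Pi_1$ and $Q\subseteq\Pow(U)$. In $K$, the statement
\[
U,Q\in L(\R)\ \text{ and }\ L(\R)\models\varphi(Q)
\]
is $\Sigma_2$ in $Q$ and the parameters $U$ and $V_{\om+1}^N$, both subsets of $U$. Reflect it to an admissible $M\in K$, and let $M'=L(\R)^M$. Then $M'\in N$ is admissible, contains $U$ and $Q\cap M$, and satisfies $\varphi(Q\cap M)$. Since $Q\cap M\subseteq M'\subseteq M$, we have $Q\cap M'=Q\cap M$. Thus $N\models\RAP_{1+\alpha}$. So $\theta_{\R,\alpha}$ exists and is at most $\theta^{z_g}_\alpha$.

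Now let $\theta=\theta_{\R,\alpha}$. By Lemma~\ref{sizes}, $K$ contains $U$, $U'$ and its own power sets of both, and $|U|=|U'|$ in $K$. We claim that $K\models\RAP(U)$. Let $Q=\tau^g$, and let $p_0\subseteq g$ force that $\tau\subseteq\Pow(U)$ and that the $\Pi_1$ statement $\varphi(\tau)$ holds in $N[\dot g]$. Put
\[
Q^*=\{(p,X)\mid X\in N,\ X\subseteq\PP\times U,\ p\Vdash\dot X\in\tau\}.
\]
This belongs to $N$ and is coded by a subset of $\Pow(U)$. A set $Y$ of such pairs determines a name $\tau(Y)$ for $\{X^g\mid(\exists p\subseteq g)\,(p,X)\in Y\}$, and $p_0$ forces $\tau(Q^*)=\tau$. By (F1), ``$p_0$ forces $\varphi(\tau(Q^*))$'' is $\Pi_1$ over $N$. Reflect it to an admissible $M\in N$. Then $M[g]\in K$ is admissible and satisfies $\varphi$ of the set
\[
\tau(Q^*\cap M)^g=\{X^g\mid X\in M,\ X\subseteq\PP\times U,\ X^g\in Q\}=Q\cap M[g].
\]
This proves the claim. If $K$ is small over $U$, then $K\models\RAP(U')$ by Lemma~\ref{robust}. Otherwise $K$ is not small over $U'$, and an earlier level satisfies $\RAP_\alpha$. In both cases $\theta^{z_g}_\alpha\le\theta_{\R,\alpha}$.
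\end{proof}

\section{$\Sigma_1$ truth from $\Sigma^0_{1+\alpha+3}$ games}\label{sec:game}

Fix $z$ and $\alpha<\om_1^z$, and let $\theta=\theta^z_\alpha$. It remains to show that $\theta$ captures $\Sigma^0_{1+\alpha+3}(z)$. We quote the upper bound of \cite{HaCal}, relativized to $z$. (The principle may be stated for $\Pow^\alpha(\om)$ in place of $V_{\om+\alpha}$; by Lemma~\ref{robust}(3), $L_\theta[z]$ satisfies that version too.)

\begin{Theorem}[Hachtman]\label{Hup}
Every $\Sigma^0_{1+\alpha+3}(z)$ game on $\om$ has a winning strategy, for one of the players, in $L_{\theta+1}[z]$.
\end{Theorem}

The other ingredient is a definability form of the matching lower bound.

\begin{Theorem}\label{truth}
The $\Sigma_1$ theory of $L_\theta[z]$ is $\Game\Sigma^0_{1+\alpha+3}(z)$.
\end{Theorem}

Games that compare two models rank by rank are due to Friedman \cite{Fr} and Martin \cite{Ma}, and the use of a failure of reflection in such a game is due to Hachtman \cite{HaCal}. We give a full proof of the form we need.

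Write $L_\eta$ for $L_\eta[z]$ and put $\lambda=1+\alpha$. Using a $z$-recursive wellorder, we name each ordinal up to $\alpha+1$ by a formula valid in all $\om$-models of $\KP$ containing $z$. Let $T$ be the theory
\[
\KP+V{=}L[z]+\text{``all sets are countable''}+\text{``no limit level satisfies }\RAP_\alpha\text{''}.
\]
A \emph{$T$-model} is an $\om$-model of $T$ with domain $\om$ that interprets $z$ correctly. We identify a structure with its elementary diagram, so that being a $T$-model is a $\Pi^0_2(z)$ condition. In arguments we identify wellfounded parts with their transitive collapses.

\begin{Lemma}\label{detect}
There are a $\Pi^0_{\lambda+3}(z)$ relation $D$ on pairs of sets of formulas and a structure $\N_0$ such that, for every $T$-model $\M$,
\begin{enumerate}
\item if $\M$ is wellfounded, then $D(\M,\N)$ fails for every $\N$;
\item if $\M$ is illfounded, then $D(\M,\N_0)$ holds.
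\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\N_0$ be a copy of a countable admissible level above $L_\theta$. In the definition of $D$, a first order assertion about $\M$ or $\N$ means that the corresponding formula belongs to that set. Such conditions are clopen, and they make sense even if $\N$ is not a diagram. The letters $a,b,c$ range over ordinals of $\M$, and $\nu$ over ordinals of $\N$. For $\varepsilon\le\alpha+1$, let $U^b_\varepsilon$ be the set of elements of $L_b$ of rank less than $\om+\varepsilon$, computed in $\M$. Define $U^\nu_\varepsilon$ likewise in $\N$. Put $P^b=U^b_{\alpha+1}$ and $P^\nu=U^\nu_{\alpha+1}$. All complexity bounds below are effective in $z$, by recursion along the fixed wellorder.

\smallskip\noindent\emph{Comparing sets.}
Given $b$ and $\nu$, we define by recursion on $\varepsilon\le\alpha$ a relation $x\sim_\varepsilon y$, for $x\subseteq U^b_\varepsilon$ in $\M$ and $y\subseteq U^\nu_\varepsilon$ in $\N$. Say that $u\in U^b_\varepsilon$ and $v\in U^\nu_\varepsilon$ \emph{$\varepsilon$-match} if they denote the same hereditarily finite set, or $u\sim_\iota v$ for some $\iota<\varepsilon$. Let $x\sim_\varepsilon y$ hold if $u\in x\leftrightarrow v\in y$ for all $\varepsilon$-matching $u,v$. Say that $b$ and $\nu$ \emph{agree to $\varepsilon$} if for each $\iota\le\varepsilon$, every member of $U^b_\iota$ $\iota$-matches a member of $U^\nu_\iota$, and conversely.

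By induction, $\varepsilon$-matching is $\Sigma^0_{1+\varepsilon}$ and $\sim_\varepsilon$ is $\Pi^0_{1+\varepsilon}$. So agreement is $\Pi^0_{\lambda+1}$. When $\N=\N_0$, all the sets being compared are wellfounded, since they have standard rank. A second induction then shows that $b$ and $\nu$ agree to $\varepsilon$ exactly when $U^b_\varepsilon=U^\nu_\varepsilon$, and that in this case $\sim_\varepsilon$ is equality.

Let $E$ be the set of $c$ for which there are $\varepsilon\le\alpha$, ordinals $b,\nu$ agreeing to $\varepsilon$, and $x\subseteq U^b_\varepsilon$, such that
\begin{itemize}
\item in $\M$, $L_c$ contains $x$ and a ranking function for the relation that $x$ codes under flat pairing;
\item no $y$ with $x\sim_\varepsilon y$ codes a ranked relation in $\N$.
\end{itemize}
Membership in $E$ is $\Sigma^0_{\lambda+2}$.

\smallskip\noindent\emph{Candidates.}
The next definitions depend on an ordinal $b$. Call $\nu$ a \emph{candidate} if:
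\begin{enumerate}[(i)]
\item in $\N$, $L_\nu$ is admissible, contains $P^\nu$, and satisfies that every nonempty set is an image of $P^\nu$;
\item $b$ and $\nu$ agree to $\alpha$;
\item whenever $x\in P^b$ and $x\sim_\alpha y$, we have $y\in P^\nu$;
\item whenever $\chi$ is $\Sigma_1$, $\vec x$ and $\vec y$ are tuples from $P^b$ and $P^\nu$ with $\vec x\sim_\alpha\vec y$ coordinatewise, and $L_\nu\models\chi(\vec y,P^\nu)$, we have $\M\models\chi(\vec x,P^b)$.
\end{enumerate}
Let $S_\nu$ be the set of $c$ such that, for some $\chi,\vec x,\vec y$ as in the hypothesis of (iv), $\chi(\vec x,P^b)$ is not true in $L_c$. Here a statement counts as not true in a level that omits its parameters. Let $S$ be the union of the $S_\nu$ over all candidates $\nu$. These sets are closed downward. Candidacy is $\Pi^0_{\lambda+1}$, $S_\nu$ is $\Sigma^0_{\lambda+1}$, and $S$ is $\Sigma^0_{\lambda+2}$.

For a $\Pi_1$ formula $\varphi$ and $Q\subseteq P^b$ in $\M$, call $(\varphi,Q)$ \emph{bad} if the $\Pi_1$ statement ``$\varphi(Q)$ holds and does not reflect'' is true in every $L_c$ with $c\in S$ and $Q,P^b\in L_c$. Reflection here refers to the base set $U^b_\alpha$. Badness is $\Pi^0_{\lambda+2}$.

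\smallskip\noindent\emph{The relation $D$.}
Let $D(\M,\N)$ say that $E$ is nonempty and that, if $E$ has a least element $a$, then there is a largest closed ordinal $b<a$ in $\M$, and for this $b$:
\begin{enumerate}[(D1)]
\item $b\notin S$, $S$ is closed under successor, and $P^b\in L_c$ for some $c\in S$;
\item whenever $(\varphi,Q)$ is bad, $\nu$ is a candidate, and $Q\in L_c$ for some $c\in S_\nu$, there is no least ordinal of $\M$ outside $S_\nu$.
\end{enumerate}
By the bounds above, ``$a$ is least in $E$'' is $\Delta^0_{\lambda+3}$, and (D1) and (D2) are $\Pi^0_{\lambda+3}$. So $D$ is $\Pi^0_{\lambda+3}(z)$.

To prove (1), suppose $\M$ is wellfounded and $D(\M,\N)$ holds. Then $E$ has a least element, so $b$ is defined. By (D1), $S$ is a limit ordinal $\mu\le b$ with $P^b\in L_\mu$. Thus $V_{\om+\alpha}$ and its power set exist in $L_\mu$. Since $\M\models T$, some instance of reflection fails in $L_\mu$, and this gives a bad pair $(\varphi,Q)$ with $Q\in L_\mu$. Choose a candidate $\nu$ with $Q\in L_c$ for some $c\in S_\nu$. As $b\notin S_\nu$, condition (D2) contradicts wellfoundedness.

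For (2), suppose $\M$ is illfounded and $\N=\N_0$. Let $\beta$ be the set of standard ordinals of $\M$. Then $L_\beta$ is admissible by the truncation lemma \cite{Ba}. Also $\beta\le\theta$ because $\M\models T$, so $L_\beta\in\N_0$.

No standard $c$ is in $E$, since for such $c$ we can take $y=x$. On the other hand, $\M$ has a subset of $V_\om$ coding a nonstandard ordinal. The coded relation is illfounded, so it is not ranked in $\N_0$. Hence $E$ is nonempty. We may assume $E$ has a least element $a$, which must be a successor. The largest closed $b<a$ exists and is nonstandard, because closed ordinals are cofinal in $\beta$. Note that $b\notin E$.

\begin{Claim}
For each $\varepsilon\le\alpha+1$, the cardinal $\kappa_\varepsilon=\om_\varepsilon^{L_b}$ exists and is standard.
\end{Claim}

\begin{proof}
There is no least nonstandard ordinal, so an ordinal of $\M$ that is at most every nonstandard ordinal is standard. This handles limit $\varepsilon$.

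Suppose $\kappa_\varepsilon$ is standard and $\varepsilon\le\alpha$. By $(*)$ in $\M$, $U^b_\varepsilon\subseteq L_{\kappa_\varepsilon}$, so $b$ and $\nu=\kappa_\varepsilon$ agree to $\varepsilon$. Suppose a nonstandard $c<b$ had size at most $\kappa_\varepsilon$ in $L_b$. Then $L_b$ would contain a code $x\subseteq U^b_\varepsilon$ for the order on $c$, together with a ranking function. This order is illfounded, so we would have $b\in E$. Hence all nonstandard $c<b$ have size greater than $\kappa_\varepsilon$ in $L_b$. So $\kappa_{\varepsilon+1}$ exists and is standard.
\end{proof}

Put $U=U^b_\alpha$ and $P=P^b$. By the claim and $(*)$, both belong to $L_\beta$, with $U=V_{\om+\alpha}\cap L_\beta$ and $P=\Pow(U)\cap L_\beta$. By Lemma~\ref{hull} and $\M\models T$, $L_\beta$ is the least admissible level containing $P$. In particular it is small over $U$.

\begin{Claim}\label{right}
$\beta$ is a candidate, and $\beta\subseteq S_\beta$.
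\end{Claim}

\begin{proof}
Conditions (i)--(iii) follow from the preceding paragraph, and (iv) holds by the upward persistence of $\Sigma_1$ formulas. The $\Sigma_1$ hull of $P\cup\{P\}$ in $L_\beta$ is transitive, by smallness. It is therefore an admissible level containing $P$, and so equals $L_\beta$. Thus each $c<\beta$ has a $\Sigma_1$ definition from $P$ and members of $P$. The statement that something satisfies this definition is true in $L_\beta$ and not in $L_c$.
\end{proof}

\begin{Claim}\label{embed}
For every candidate $\nu$ there are a limit ordinal $\mu\le\beta$ and a $\Sigma_1$-elementary map $j:L_\mu\to L_\nu$ such that $j\rst P$ is the identity, $j(P)=P^\nu$, and $S_\nu\subseteq\mu$.
\end{Claim}

\begin{proof}
By (ii) and (iii), $U^\nu_\alpha=U$ and $P\subseteq P^\nu$. Let $h$ be the canonical $\Sigma_1$ Skolem function, and let $H\prec_{\Sigma_1}L_\nu$ be the hull of $P\cup\{P^\nu\}$. By (iv), the rule
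\[
\pi\big(h^{L_\nu}(i,\vec x,P^\nu)\big)=h^{\M}(i,\vec x,P)\qquad(i\in\om,\ \vec x\in P^{<\om})
\]
defines a map $\pi:H\to\M$ that preserves true $\Sigma_1$ statements. It fixes each member of $P$ and sends $P^\nu$ to $P$.

The range of $\pi$ is transitive in $\M$. Indeed, if $w\in H$ is nonempty, then by (i) $H$ contains a surjection $f:P^\nu\to w$. Every member of $\pi(w)$ in $\M$ is then $\pi(f)(x)=\pi(f(x))$ for some $x\in P$. As $H$ is wellfounded, $\pi$ is its transitive collapse. By condensation the range is a limit level $L_\mu$, and $\mu\le\beta$. Let $j=\pi^{-1}$.

If $\chi$ is $\Sigma_1$, $\vec x\in P^{<\om}$, and $L_\nu\models\chi(\vec x,P^\nu)$, then $\chi(\vec x,P)$ holds in $L_\mu$. So it holds in some $L_c$ with $c<\mu$, and in all higher levels of $\M$. Hence $S_\nu\subseteq\mu$.
\end{proof}

Claims~\ref{right} and~\ref{embed} give $S=\beta$, so (D1) holds. Let $\varphi,Q,\nu$ be as in (D2), and take $\mu$ and $j$ from Claim~\ref{embed}. Then $Q\in L_\mu$, and in $L_\beta$ the statement $\varphi(Q)$ holds and does not reflect.

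Suppose $P^\nu\ne P$. Then $L_\nu$ has a subset of $U$ that is not in $L_\beta$, so $L_\beta\in L_\nu$. Moreover
\[
j(Q)\cap L_\beta=j(Q)\cap P=Q.
\]
Thus the admissible set $L_\beta$ witnesses in $L_\nu$ that $\varphi(j(Q))$ reflects. This is a $\Sigma_1$ statement about $j(Q)$ and $U=j(U)$. So $\varphi(Q)$ reflects in $L_\mu$, and hence in $L_\beta$, a contradiction.

Therefore $P^\nu=P$. As $L_\nu$ is admissible and contains $P$, we have $\nu\ge\beta$, and so $S_\nu\supseteq S_\beta$. Hence $S_\nu=\beta$, and there is no least ordinal of $\M$ outside $S_\nu$. This proves (D2) and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{truth}]
Given a $\Sigma_1$ sentence $\psi$, let I and II play sets of formulas $\M$ and $\N$, one bit at a time. Player I wins if $\M$ is a $T$-model of $\psi$ and $D(\M,\N)$ fails. The payoff is $\Sigma^0_{\lambda+3}(z)$, uniformly in $\psi$.

If $L_\theta\models\psi$, then by condensation $L_\kappa\models T+\psi$, where $\kappa=\om_1^{L_\theta}$. Player I wins by playing a copy of $L_\kappa$. Suppose instead that $L_\theta\not\models\psi$. A wellfounded $T$-model has height at most $\theta$, so every $T$-model of $\psi$ is illfounded. Player II wins by playing $\N_0$.
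\end{proof}

\begin{proof}[Proof of Theorems~\ref{main4} and~\ref{mainG}]
Let $\xi=1+\alpha+3$, and work in $V[g]$ with $z=z_g$ and $\theta=\theta^z_\alpha$. By Theorem~\ref{Hup} and the last assertion of Lemma~\ref{spector}, $\delta^z_\xi\le\theta$. So $\theta$ inherits condition (a) from $\delta^z_\xi$. Condition (b) holds because every real of $L_\theta[z]$ lies in the admissible level of height $\om_1^{L_\theta[z]}$. Condition (c) is Theorem~\ref{truth}. Thus $\theta$ captures $\Sigma^0_\xi(z_g)$, and $\theta=\theta_{\R,\alpha}$ by Theorem~\ref{theta}.

Theorem~\ref{transfer} now gives the second equality of Theorem~\ref{mainG}, the first having been proved in Section~\ref{sec:mi}. It also gives the equivalence of (1) and (3) in Theorem~\ref{main4}. Finally, (2) and (3) are equivalent by the minimality of $\theta_{\R,\alpha}$, since $\AD$ passes to lower levels of $L(\R)$.
\end{proof}

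\end{document}
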